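\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eu}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\mono}{\operatorname{mono}}

\title{The Lov\'asz Local Lemma in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lov\'asz Local Lemma has no space-efficient one-pass algorithm. Fix \(a\ge2\), and consider \(k\)-CNF formulas in which each of the \(n\) variables occurs in at most \(2^k/k^a\) clauses. Once \(n\) exceeds a fixed power of \(k\), every randomized one-pass algorithm needs \(n\exp(k^{1/2-o(1)})\) bits to find a satisfying assignment. For suitable \(k\) this is \(2^{n^{\Omega(1)}}\), whereas \(O(n)\) bits suffice with \(O(\log n)\) passes. The exponent \(1/2\) is optimal for formulas with \(\poly(k)\) distinct scopes. For general constraints of dependency degree \(d\), we prove a lower bound of \(nd/\polylog d\) bits, which is the size of the input up to polylogarithmic factors.

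Hypergraph coloring is exponentially easier. For every edge size and every number of colors, up to a factor \(1-\eps\) from the threshold of the Local Lemma, we find a proper coloring in one pass with quasi-polynomial memory. The number of edges may be exponential.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{constraint} forbids certain assignments to a set of variables, called its \emph{scope}. A family of constraints on \(n\) variables is a \emph{\((p,d)\)-instance} if a uniformly random assignment violates each constraint with probability at most \(p\), and each constraint shares variables with at most \(d\) others. Its \emph{arity} is the largest size of a scope. The Lov\'asz Local Lemma (LLL) guarantees a solution when \(\eu p(d+1)\le1\)~\cite{EL75,AS}, and the algorithm of Moser and Tardos~\cite{MT10} finds one. The two standard applications are hypergraph coloring and \(k\)-SAT with few occurrences per variable.

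Czumaj, Peng, Shi, and Sohler~\cite{CPSS26} recently showed that, for fixed \(k\), a \(k\)-uniform hypergraph of maximum degree \(\Delta\) can be colored with the \(O(\Delta^{1/(k-1)})\) colors promised by the LLL, in one pass and \(n\polylog n\) bits. The exponent of their logarithm grows with \(k\). Their bound therefore does not reach the classical setting of the LLL, in which the variables are Boolean, the arity is large, and there can be exponentially many constraints.

We ask whether the LLL itself can be made constructive in one pass. Our main result is that this can take exponential memory, even when the LLL condition holds with any fixed polynomial in \(k\) to spare.

\begin{theorem}[Exponential lower bound for \(k\)-SAT]
\label{thm:sat}
For every \(a\ge2\) there are \(c,C>0\) such that the following holds for all sufficiently large \(k\) and all \(n\ge k^C\). Suppose that a randomized one-pass algorithm finds, with probability at least \(1/10\), a satisfying assignment of any \(n\)-variable \(k\)-CNF formula in which every variable occurs in at most \(2^k/k^a\) clauses. Then it uses at least
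\[
 n\cdot\exp\bigl(c\sqrt k/\log^{3/2}k\bigr)
\]
bits. This remains true for formulas with at most \(n\) distinct scopes.
\end{theorem}

For \(n=\lceil k^C\rceil\) the bound is \(2^{n^{\Omega(1)}}\), and it is superpolynomial already for \(k=\lceil\log^3n\rceil\). The same formulas can be solved with \(O(n)\) bits in \(O(\log n)\) passes (Remark~\ref{rem:easy}). When the constraints need not be clauses, one pass allows essentially no saving over storing the input.

\begin{theorem}[General instances are incompressible]
\label{thm:general}
There is an absolute constant \(C\) such that, for all sufficiently large \(d\) and all \(n\ge\log^Cd\), there is a family of Boolean \((\frac1{100d},d)\)-instances on \(n\) variables with the following properties. Each instance has arity \(O(\log^3d)\) and at most \(nd\) constraints. Each constraint is given by its scope and a circuit of size \(\polylog d\). Any randomized one-pass algorithm that solves every instance of the family with probability at least \(1/10\) uses at least \(nd/\log^Cd\) bits.
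\end{theorem}

The square root in Theorem~\ref{thm:sat} is matched by an algorithm, as long as the number of distinct scopes is moderate.

\begin{theorem}[An algorithm for few scopes]
\label{thm:scopes}
Boolean \((p,d)\)-instances with \(\eu p(d+1)\le1\), arity at most \(k\), and at most \(M\) distinct scopes can be solved in one pass, with probability at least \(1-1/n\), using
\[
 \poly(n)\cdot M\cdot(k+1)^{3\sqrt{k\log(6nM)}}
\]
bits. The postprocessing takes exponential time.
\end{theorem}

\begin{remark}[Tightness]
Let \(n=\lceil k^C\rceil\). For the formulas of Theorem~\ref{thm:sat} with at most \(n\) distinct scopes, the one-pass space complexity is \(\exp(k^{1/2\pm o(1)})\).
\end{remark}

The LLL treats hypergraph two-coloring and \(k\)-SAT almost identically. Our last theorem separates them exponentially.

\begin{theorem}[One-pass coloring for every edge size]
\label{thm:coloring}
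Fix \(0<\eps<1\). There is a randomized one-pass algorithm with the following guarantee for all \(n,k,Q\ge2\). Let \(H\) be an \(n\)-vertex \(k\)-uniform hypergraph in which every edge meets at most \(d\) others, where
\[
 \eu(d+1)\le(1-\eps)Q^{k-1}.
\]
With probability at least \(1-1/n\), the algorithm outputs a \(Q\)-coloring of \(H\) with no monochromatic edge. Its memory and postprocessing time are \(n^{O_\eps(\log^2n\log k)}\).
\end{theorem}

Since one can take \(d+1=k\Delta\), this gives \(O(\Delta^{1/(k-1)})\) colors in quasi-polynomial space, uniformly in \(k\). We do not know whether polynomial space suffices for coloring, or whether \(\exp(k^{1/2+o(1)})\) bits suffice for \(k\)-SAT with \(n=\poly(k)\) and arbitrarily many scopes. Our lower bounds concern a single pass only.

\paragraph{Related work.}
Palette sparsification, due to Assadi, Chen, and Khanna~\cite{ACK19}, gives one-pass \((\Delta+1)\)-coloring of graphs. Adamson, Halld\'orsson, and Nolin~\cite{AHN23} treated linear hypergraphs, and Czumaj, Peng, Shi, and Sohler~\cite{CPSS26} treated all hypergraphs of bounded rank.

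The closest work on large arity is by Radhakrishnan, Shannigrahi, and Venkat~\cite{RSV15}. Under the hypothesis of Theorem~\ref{thm:coloring} with \(Q=2\), they use near-linear space and \(O(\log n)\) passes. Their one-pass algorithms need a global bound on the number of edges. Chang, Dolatabadi, and Nguyen~\cite{CDN26} showed that two parties who share a \(k\)-CNF formula with at most \(2^{k-2}/k\) occurrences per variable can solve it with \(O(n)\) expected bits in \(O(\log n)\) expected rounds.

The space lower bounds of~\cite{RSV15,ACS22,CPSS26} apply to deterministic algorithms, on problems that randomized algorithms solve in near-linear space. Vu~\cite{Vu22} proved streaming lower bounds for deciding satisfiability, a question that is trivial under the LLL condition. We are not aware of an earlier lower bound beyond \(n\polylog n\) for randomized algorithms under this condition.

\subsection{Proof overview}

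An LLL instance has many solutions, and a single solution reveals little about the input. Our lower bound therefore studies the range of outputs that remain available to the algorithm as the stream advances.

The stream has \(O(\log k)\) phases. Each phase partitions the variables into blocks of size \(k\). Every phase but the last forbids a sparse random set of patterns on each block. A small memory can remember only a few safe patterns, so on most blocks the eventual output must come from a short list. The counting behind this step resembles the shadow argument of~\cite{RSV15} and the missing-edge argument of~\cite{ACS22}. To handle algorithms that may err, we add a leave-one-out argument, as used in learning theory.

Between phases, we merge blocks in pairs and split each pair again at random. The pairs follow a butterfly network. The lists are fixed before the split, so the disagreements between any two listed assignments are divided almost evenly. After the whole butterfly, they are spread almost evenly over all blocks. Two available outputs that agree on a few final blocks are then close on nearly all of them. Thus the available outputs form a small number of tight clusters. The last phase forbids a random halfspace on each block. Some block of each cluster lies at depth about \(\sqrt k\) in its halfspace, and this rules out the entire cluster.

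Both algorithms draw a random assignment and store what is forbidden near it. For Theorem~\ref{thm:scopes}, we show that Marton's sequential coupling~\cite{Mar86} moves a random assignment to a solution while changing only about \(\sqrt k\) variables in every scope. For Theorem~\ref{thm:coloring}, we show that every edge resampled by Moser--Tardos contains only \(\polylog n\) vertices that were resampled before. The reason is that edges with large overlaps tend to be monochromatic together. We quantify this with reverse hypercontractivity~\cite{Bor82,MOS13}. Clauses lack this property, because overlapping clauses can disagree in their signs.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:tools} defines the hard distribution and proves the two structural lemmas, and Section~\ref{sec:lower} deduces Theorems~\ref{thm:sat} and~\ref{thm:general}. Sections~\ref{sec:scopes} and~\ref{sec:coloring} give the algorithms. The appendix proves the hypercontractive inequality that we use.

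\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and tail bounds}

Logarithms are natural unless a base is shown. Boolean variables take values in \(\{\pm1\}\). We write \(y_S\) for the restriction of an assignment \(y\) to \(S\), and call it a \emph{pattern}. Scopes are nonempty, \(d\ge1\), and repeated constraints are counted with multiplicity. A \((p,d)\)-instance has \(m\le n(d+1)\) constraints, so the LLL condition implies
\begin{equation}\label{eq:weight}
 mp\le n.
\end{equation}

If \(X\) is hypergeometric with mean \(\mu\), then
\begin{equation}\label{eq:sqrt}
 \Prb\bigl[|\sqrt X-\sqrt\mu|\ge\sigma\bigr]\le2\eu^{-\sigma^2}.
\end{equation}
Indeed, the Chernoff bounds hold for sampling without replacement~\cite{Hoe63}, and their exponent \(x\log(x/\mu)-x+\mu\) is at least \((\sqrt x-\sqrt\mu)^2\). If \(X\) is a sum of \(k\) independent uniform signs, then
\begin{equation}\label{eq:signs}
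 \Prb[X\ge x]\le\eu^{-x^2/(2k)}
 \qquad\text{and}\qquad
 \Prb[X=x]\ge\frac{\eu^{-x^2/k}}{k+1}.
\end{equation}
The first bound holds for all \(x\ge0\). The second holds for every value \(x\) that \(X\) can take, by the entropy estimate for binomial coefficients.

\subsection{Streaming model}

The algorithm knows the parameters, reads the constraints in an order fixed in advance, and then outputs an assignment. In the lower bounds, an algorithm with \(s\) bits is any machine with at most \(2^s\) states between consecutive constraints. Its transitions may depend on the position in the stream and on a random string of unlimited length. Running time is unrestricted.

\subsection{The Local Lemma and resampling}

\begin{lemma}[Local Lemma; see the proof of Lemma~5.1.1 in~\cite{AS}]
\label{lem:lll}
In a \((p,d)\)-instance with \(\eu p(d+1)\le1\), a solution exists. Moreover, conditioned on satisfying any given subfamily of constraints, a uniform assignment violates any given constraint with probability at most \(1/(d+1)\).
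\end{lemma}

The Moser--Tardos algorithm uses a table of independent uniform values \(\omega(v,i)\), for variables \(v\) and \(i\ge0\). It starts from \(\omega(\cdot,0)\). In each \emph{step} it selects a violated constraint and moves every variable of its scope to the next table entry. The \emph{history} of a step consists of that step and all earlier steps that lead to it through a chronological chain of steps in which consecutive scopes intersect.

\begin{lemma}[Histories are short~\cite{MT10}]
\label{lem:history}
Suppose that \(\eu p(d+1)\le1-\eps\), and let \(\ell:=\lceil\eps^{-1}\log(n^4/\eps)\rceil\). For any selection rule, with probability at least \(1-n^{-3}\), every history has at most \(\ell\) steps. In that case no variable is resampled more than \(\ell\) times.
\end{lemma}

\begin{proof}
The history of a step is the node set of its witness tree. By Lemma~2.1 of~\cite{MT10}, this tree is proper, meaning that siblings have distinct labels, and a fixed tree with \(j\) nodes occurs with probability at most \(p^j\). There are at most \((\eu(d+1))^{j-1}\) proper witness trees with \(j\) nodes and a given root. The failure probability is thus at most \(mp\sum_{j>\ell}(1-\eps)^{j-1}\le n(1-\eps)^\ell/\eps\le n^{-3}\).
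\end{proof}

\begin{remark}[Two easy regimes]
\label{rem:easy}
Under the same hypothesis, fixed arity \(k\) is easy. Store each constraint that is violated by some choice of entries from columns \(0,\ldots,\ell\) of the table. With high probability these suffice to run Moser--Tardos, and their expected number is at most \(n(\ell+1)^k\).

Many passes also make the problem easy, as observed for two-coloring in~\cite{RSV15}. In each pass, greedily mark the scopes of a maximal disjoint family of violated constraints, and then resample them. A step in pass \(i\) has a history of at least \(i\) steps. Hence \(\ell+1\) passes and \(O(n)\) bits suffice for Boolean variables.
\end{remark}

\section{List and rigidity tools}
\label{sec:tools}

Both lower bounds come from one construction. Its parameters are an arity \(k\ge2\), a density \(0<\lambda\le1/k\), and an integer \(R\ge1\). With \(\Lambda:=\log(1/\lambda)\), we assume that
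\begin{equation}\label{eq:parameters}
 k\ge C_0\Lambda^3(\Lambda+\log R)^2
\end{equation}
for a sufficiently large absolute constant \(C_0\). In particular, \(k\) is large and \(\lambda\) is small. Set
\[
 L:=\lceil24\log_2(1/\lambda)\rceil,\qquad N:=2^L,\qquad \theta:=\sqrt{2k\Lambda}.
\]
Then \(Nk\le\lambda^{-26}\). We assume \(n\ge\lambda^{-26}\) and let \(g:=\lfloor n/(Nk)\rfloor\), so that \(g\ge n\lambda^{26}/2\).

\subsection{The hard distribution}

\begin{definition}[Hitting distribution]
A random set \(F\subseteq\{\pm1\}^k\) is \emph{hitting} if \(\Prb[F\cap T=\emptyset]\le\eu^{-\lambda|T|/2}\) for every fixed set \(T\) of at most \(R+1\) patterns.
\end{definition}

Fix a random list of constraints on \(k\) variables, of fixed length, whose set \(F\) of forbidden patterns is hitting. Section~\ref{sec:lower} gives the two choices that we need.

Form \(g\) disjoint \emph{groups} of \(Nk\) variables, and leave the remaining variables unconstrained. For each \emph{level} \(j=0,\ldots,L\), each group is partitioned into \emph{blocks} \(S_{j,u}\) of size \(k\), indexed by \(u\in\{0,1\}^L\). The partition at level \(0\) is fixed. For \(j\ge1\), let \(u^j\) be \(u\) with its \(j\)-th bit flipped. Independently for each pair \(\{u,u^j\}\) in each group, split the \(2k\) variables of
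\[
 S_{j-1,u}\cup S_{j-1,u^j}
\]
uniformly at random into the two blocks \(S_{j,u}\) and \(S_{j,u^j}\). Blocks at different levels are treated as distinct even if they coincide as sets. Blocks at level \(L\) are \emph{final}.

The stream consists of phases \(0,\ldots,L\).
\begin{itemize}
\item In phase \(j<L\), every level-\(j\) block \(S\) receives an independent copy of the random list of constraints. We write \(F_S\) for the set of patterns that it forbids.
\item In phase \(L\), every final block \(S\) receives an independent uniform \(z_S\in\{\pm1\}^S\). Its constraints forbid exactly the patterns \(y_S\) with \(\langle y_S,z_S\rangle\ge\theta\). By~\eqref{eq:signs}, there are at most \(\lambda2^k\) of them.
\end{itemize}
For the rest of this section, fix a deterministic algorithm with at most \(gR\) bits, and let \(Y\) be its output on this random stream.

\subsection{Correct outputs come from short lists}

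For \(j<L\), a \emph{continuation} of phase \(j\) consists of all later partitions and phases. Given the level-\(j\) partition, it is independent of the constraints in phases \(0,\ldots,j\).

For the analysis only, immediately after phase \(j\) we draw \(R\) independent trial continuations. Running the algorithm on each of them from its current state gives outputs \(Y^1,\ldots,Y^R\). The real continuation is drawn afterwards, independently of the trials, and gives \(Y^0:=Y\). An index \(i\in\{0,\ldots,R\}\) is \emph{valid} if \(Y^i\) satisfies all constraints of phase \(j\). The \emph{list} of a level-\(j\) block \(S\) is
\[
 \cL(S):=\{Y^i_S:1\le i\le R,\ i\text{ is valid}\}.
\]
Thus \(|\cL(S)|\le R\), and the lists at level \(j\) are fixed before the real partition at level \(j+1\) is drawn.

\begin{lemma}[Few blocks leave their lists]
\label{lem:lists}
For \(j<L\), let \(U_j\) be the number of level-\(j\) blocks \(S\) with \(Y_S\notin\cL(S)\) if \(Y\) is a solution, and let \(U_j:=0\) otherwise. Then \(\E U_j\le4g/\lambda\).
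\end{lemma}

\begin{proof}
Let \(Z\) be the number of distinct pairs \((S,Y^i_S)\), where \(S\) is a level-\(j\) block and \(i\in\{0,\ldots,R\}\) is valid. Condition on the earlier phases, the level-\(j\) partition, and all \(R+1\) continuations. The sets \(F_S\) at level \(j\) are still independent and hitting.

A memory state and a set \(I\subseteq\{0,\ldots,R\}\) now determine a collection of pairs: run the continuations indexed by \(I\) from that state, and restrict the outputs to the blocks. Each block occurs in at most \(R+1\) pairs. If the collection has at least \(z\) pairs, the probability that none is forbidden is at most \(\eu^{-\lambda z/2}\). For the actual state and the set of valid indices, no pair is forbidden. A union bound over states and sets gives
\[
 \Prb[Z\ge z]\le2^{gR+R+1}\eu^{-\lambda z/2}.
\]
Integrating the smaller of this bound and \(1\), we obtain
\[
 \E Z\le\frac2\lambda(gR+R+2)\le\frac{4g(R+1)}\lambda.
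\]

Now remove the conditioning. Let \(Z_i\) count the pairs that come from \(i\) and from no other valid index, with \(Z_i:=0\) if \(i\) is not valid. Then \(\sum_iZ_i\le Z\). The continuations are exchangeable, so \(\E Z_0\le4g/\lambda\). If \(Y\) is a solution, then \(0\) is valid and \(U_j=Z_0\).
\end{proof}

Sum over the levels and average over the groups. Some group contributes at most \(4L/\lambda\) to \(\sum_j\E U_j\), and we consider only that group from now on. Set
\[
 t:=\lceil400L/\lambda\rceil,\qquad J:=4L^2kt+1.
\]
An assignment \(y\) to the group is \emph{admissible} if \(y_S\notin\cL(S)\) for at most \(t\) blocks \(S\) at levels \(0,\ldots,L-1\). Markov's inequality gives
\begin{equation}\label{eq:admissible}
 \Prb[Y\text{ is a solution and is not admissible on the group}]\le0.01.
\end{equation}
We have \(kJ=O(\Lambda^3\lambda^{-3})\), and \(\lambda\) is small. Therefore
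\begin{equation}\label{eq:J}
 16kJ\le\lambda^{-4}\le\lambda^{20}N.
\end{equation}

\subsection{Admissible assignments form few clusters}

\begin{lemma}[Rigidity]
\label{lem:rigidity}
There is a set \(\cC\) of at most \(2^{kJ}\) assignments, determined by the partitions and the lists, for which the following holds with probability at least \(0.99\). For every admissible \(y\), some \(y'\in\cC\) is within Hamming distance \(\theta/2\) of \(y\) on all but at most \(J-1\) final blocks.
\end{lemma}

\begin{proof}
Designate \(J\) final blocks, which is possible by~\eqref{eq:J}. Divide the admissible assignments into classes according to their values on these blocks. Let \(\cC\) contain the lexicographically first member of each class. We will show that any two members of a class are close.

\emph{One level.} Let \(\sigma:=\sqrt{\log(200LNR^4)}\). Fix \(j\ge1\) and \(u\), and call \(S_{j-1,u}\) and \(S_{j-1,u^j}\) the \emph{parents} of \(S_{j,u}\). Two assignments that use listed patterns on both parents disagree on some subset \(T\) of their union. There are at most \(R^4\) possible sets \(T\), all determined before the split. For each of them, \(|T\cap S_{j,u}|\) is hypergeometric with mean \(|T|/2\). By~\eqref{eq:sqrt} and a union bound, with probability at least \(0.99\),
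\begin{equation}\label{eq:split}
 \Bigl|\sqrt{|T\cap S_{j,u}|}-\sqrt{|T|/2}\Bigr|\le\sigma
\end{equation}
for all \(j\), \(u\), and \(T\) simultaneously. Assume this event.

Let \(y,y'\) be admissible, and let \(x_j(u)\) be the square root of their Hamming distance on \(S_{j,u}\). For a vector \(x\) indexed by \(\{0,1\}^L\), define
\[
 (M_jx)(u):=\sqrt{\frac{x(u)^2+x(u^j)^2}2}.
\]
Let \(I_j\) be the set of \(u\) such that \(y\) or \(y'\) leaves its list on a parent of \(S_{j,u}\). Each block is a parent of two blocks, so \(|I_j|\le4t\). Both \(x_j\) and \(M_jx_{j-1}\) take values in \([0,\sqrt k]\). Hence~\eqref{eq:split} gives the coordinatewise bound
\begin{equation}\label{eq:step}
 |x_j-M_jx_{j-1}|\le\sigma+\sqrt k\,\one_{I_j}.
\end{equation}

\emph{All levels.} The value \((M_jx)(u)\) is a scaled Euclidean norm of \((x(u),x(u^j))\). Consequently, on nonnegative vectors, \(M_j\) is monotone and subadditive, fixes constant vectors, preserves \(\|\cdot\|_2\), and satisfies \(|M_jx-M_jx'|\le M_j|x-x'|\). Define
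\[
 \bar x_j:=M_j\cdots M_1x_0,\qquad w_0:=0,\qquad w_j:=M_jw_{j-1}+\sqrt k\,\one_{I_j}.
\]
By~\eqref{eq:step} and induction on \(j\),
\[
 |x_j-\bar x_j|\le|x_j-M_jx_{j-1}|+M_j|x_{j-1}-\bar x_{j-1}|\le j\sigma+w_j.
\]
Also \(\|w_L\|_2\le2L\sqrt{kt}\), so \(w_L(u)>1\) for at most \(4L^2kt=J-1\) indices \(u\). Call these indices exceptional. The vector \(\bar x_L\) is constant, because its square is the average of \(x_0^2\) over all \(L\) coordinate directions. It follows that the values of \(x_L\) at any two nonexceptional indices differ by at most \(2L\sigma+2\).

Suppose that \(y\) and \(y'\) lie in the same class. Then \(x_L\) vanishes at \(J\) indices, and one of these is nonexceptional. At every nonexceptional \(u\), therefore,
\[
 x_L(u)^2\le(2L\sigma+2)^2=O\bigl(\Lambda^2(\Lambda+\log R)\bigr).
\]
By~\eqref{eq:parameters}, \(\theta/2\ge\sqrt{C_0/2}\,\Lambda^2(\Lambda+\log R)\). For large \(C_0\) this gives \(x_L(u)^2\le\theta/2\).
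\end{proof}

\section{The one-pass lower bounds}
\label{sec:lower}

\subsection{The last phase excludes every cluster}

\begin{lemma}[Hardness of the distribution]
\label{lem:hard}
A one-pass algorithm with at most \(gR\) bits solves the random instance of Section~\ref{sec:tools} with probability at most \(0.03\).
\end{lemma}

\begin{proof}
By fixing its random string, we may assume that the algorithm is deterministic. Condition on the partitions and the lists, and hence on \(\cC\). The vectors \(z_S\) of the real stream remain independent and uniform.

Fix \(y'\in\cC\), and call a final block \(S\) \emph{deep} for \(y'\) if \(\langle y'_S,z_S\rangle\ge2\theta\). By~\eqref{eq:parameters}, \(2\le\theta\le k/3\), so this inner product can take some value in \([2\theta,3\theta]\). By~\eqref{eq:signs}, each final block is deep with probability at least
\[
 \frac{\eu^{-9\theta^2/k}}{k+1}=\frac{\lambda^{18}}{k+1}\ge\lambda^{20},
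\]
independently of the others. By~\eqref{eq:J}, the expected number of deep blocks is at least \(16kJ\). A Chernoff bound shows that there are fewer than \(J\) with probability at most \(\eu^{-2kJ}\). Thus, except with probability \(2^{kJ}\eu^{-2kJ}\le0.01\), every \(y'\in\cC\) has at least \(J\) deep blocks.

Assume this event and the conclusion of Lemma~\ref{lem:rigidity}. Every admissible \(y\) is then within distance \(\theta/2\) of some \(y'\in\cC\) on a block \(S\) that is deep for \(y'\). On this block,
\[
 \langle y_S,z_S\rangle\ge2\theta-2\cdot\theta/2=\theta,
\]
so \(y\) violates a constraint. Hence \(Y\) is an admissible solution with probability at most \(0.02\). Adding~\eqref{eq:admissible} proves the lemma.
\end{proof}

\subsection{Proofs of the lower-bound theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Set
\[
 \lambda:=k^{-a-1},\qquad C:=26(a+1),\qquad R:=\bigl\lceil\exp(2c\sqrt k/\log^{3/2}k)\bigr\rceil.
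\]
Then~\eqref{eq:parameters} holds if \(c\) is small in terms of \(a\) and \(k\) is large. Let \(F\) be a uniformly random set of \(\lceil\lambda2^k\rceil\) patterns. It avoids a fixed set \(T\) with probability at most \((1-\lambda)^{|T|}\), so it is hitting. In every phase, we express each forbidden pattern as one clause.

A variable lies in at most one block at each level. It therefore occurs in at most \((L+1)\lceil\lambda2^k\rceil\le2^k/k^a\) clauses, since \(L=O_a(\log k)\). The number of scopes is at most \((L+1)n/k\le n\). Every formula in the distribution thus meets the hypotheses of the theorem. By Lemma~\ref{lem:hard}, the memory exceeds
\[
 gR\ge\frac{nR}{2k^C}\ge n\exp\bigl(c\sqrt k/\log^{3/2}k\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
 h:=\lceil\log_2(100d)\rceil,\quad p:=2^{-h},\quad k:=h^3,\quad \lambda:=k^{-2},\quad R:=d,\quad m_0:=\lceil\lambda/p\rceil.
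\]
The right side of~\eqref{eq:parameters} is \(O(h^2\log^3h)\), so~\eqref{eq:parameters} holds for large \(d\).

Identify patterns with vectors in \(\mathbb F_2^k\). A random constraint chooses a uniform \(h\times k\) matrix \(A\) of rank \(h\) and a uniform \(b\in\mathbb F_2^h\), and forbids all \(y\) with \(Ay=b\). It forbids exactly a \(p\) fraction of the patterns. A fixed pattern is forbidden with probability \(p\), and two distinct patterns are both forbidden with probability \(p(2^{k-h}-1)/(2^k-1)\le p^2\). If \(|T|\le R+1\le1/p\), inclusion--exclusion shows that the constraint forbids some pattern of \(T\) with probability at least \(p|T|-p^2|T|^2/2\ge p|T|/2\). The set forbidden by \(m_0\) independent constraints is therefore hitting.

In the last phase, sort the forbidden patterns of each block lexicographically, and cut them into at most \(m_0\) runs of at most \(p2^k\) patterns each. Each run is one constraint, described by \(z_S\) and its two endpoints. All constraints then have violation probability at most \(p\le1/(100d)\) and circuits of size \(\poly(k)\).

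For large \(d\) we have \(m_0\le400d/k^2\) and \(L=O(\log k)\). Each constraint therefore meets at most \(k(L+1)m_0\le d\) others, and there are at most \(nd\) constraints. By Lemma~\ref{lem:hard}, for \(n\ge k^{52}\) the memory exceeds \(gR\ge nd/(2k^{52})\). Since \(k=O(\log^3d)\), the theorem follows.
\end{proof}

\section{A matching algorithm for few scopes}
\label{sec:scopes}

We prove Theorem~\ref{thm:scopes} by showing that a random assignment is close to some solution on every scope. The coupling below is Marton's~\cite{Mar86}. Her analysis bounds the total distance by a global entropy, while we need a bound on each scope. We obtain it by comparing the distribution of solutions with the uniform distribution, in the manner of~\cite{HSS11}.

\begin{lemma}[A solution nearby on every scope]
\label{lem:coupling}
Under the hypotheses of Theorem~\ref{thm:scopes}, there is a coupling of a uniform assignment \(X\) and a uniform solution \(Y\) such that, for every scope \(S\) and every \(\xi>0\),
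\[
 \Prb\bigl[X_S\text{ and }Y_S\text{ differ in more than }3\sqrt{k\xi}\text{ places}\bigr]\le6\eu^{-\xi}.
\]
\end{lemma}

\begin{proof}
Let \(\nu\) be the uniform distribution on solutions. Let \(b_v(y)\) be the mean of variable \(v\) under \(\nu\), given that the earlier variables equal \(y_1,\ldots,y_{v-1}\). Set \(b_v(y):=0\) if this prefix has probability zero. Generate \((X_v,Y_v)\) for \(v=1,\ldots,n\) in order, writing \(b_v:=b_v(Y)\). Given the past, let \(X_v\) be uniform, let \(Y_v\) have mean \(b_v\), and let them differ with probability \(|b_v|/2\). Then \(X\) is uniform and \(Y\sim\nu\).

Fix a scope \(S\), and define
\[
 \Phi(y):=\prod_{v\in S}\bigl(1+b_v(y)y_v\bigr),\qquad V:=\sum_{v\in S}b_v^2.
\]
For any fixed values outside \(S\), the average of \(\Phi\) over \(y_S\) equals \(1\), as one sees by averaging over the variables of \(S\) from last to first. Let \(\nu'\) be uniform on the assignments that satisfy all constraints disjoint from \(S\). Under \(\nu'\), the pattern on \(S\) is uniform and independent of the rest, so \(\E_{\nu'}\Phi=1\). At most \(d+1\) constraints meet \(S\). By Lemma~\ref{lem:lll}, they all hold under \(\nu'\) with probability at least \((1-\frac1{d+1})^{d+1}\ge\frac14\). Thus \(\nu\le4\nu'\) pointwise, and
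\begin{equation}\label{eq:phi}
 \E\,\Phi(Y)\le4.
\end{equation}

Next, given the past, the expectation of \((1+b_vY_v)^{-1/2}\) is
\[
 \tfrac12\bigl(\sqrt{1+b_v}+\sqrt{1-b_v}\bigr)\le1-b_v^2/8\le\eu^{-b_v^2/8}.
\]
Taking successive conditional expectations gives
\begin{equation}\label{eq:energy}
 \E\bigl[\Phi(Y)^{-1/2}\eu^{V/8}\bigr]\le1.
\end{equation}
By Markov's inequality, the random variables in~\eqref{eq:phi} and~\eqref{eq:energy} are both at most \(\eu^\xi\), except with probability \(5\eu^{-\xi}\). In that case \(V\le12\xi\), and Cauchy--Schwarz gives \(\sum_{v\in S}|b_v|/2\le\sqrt{3k\xi}\). By the Azuma--Hoeffding inequality, the number of disagreements in \(S\) exceeds this sum by more than \(\sqrt{k\xi/2}\) with probability at most \(\eu^{-\xi}\). Finally, \(\sqrt3+\sqrt{1/2}<3\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scopes}]
Let \(\xi:=\log(6nM)\) and \(D:=3\sqrt{k\xi}\). Draw and store a uniform assignment \(X\). For every scope \(S\) seen in the stream, keep one bit for each pattern within distance \(D\) of \(X_S\), recording whether a constraint with scope \(S\) forbids it. There are at most \((k+1)^D\) such patterns.

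After the stream, search exhaustively for an assignment whose pattern on every scope \(S\) is within distance \(D\) of \(X_S\) and is not recorded as forbidden. Any such assignment is a solution. By Lemma~\ref{lem:coupling} and a union bound, one exists with probability at least \(1-6M\eu^{-\xi}=1-1/n\).
\end{proof}

\section{The streaming algorithm for hypergraph coloring}
\label{sec:coloring}

We now prove Theorem~\ref{thm:coloring}. If \(Q\ge n\), all vertices can receive different colors, so assume \(2\le Q<n\). Let \(m\) be the number of edges, let \(p:=Q^{1-k}\), and take \(\ell\) from Lemma~\ref{lem:history}. Set
\[
 K:=n^{\ell+3},\qquad \beta:=\frac{Q+3}4,\qquad
 r:=\left\lceil\frac{(5\ell+12)\log n}{\log\beta}\right\rceil,\qquad D:=\ell r.
\]
An edge is \emph{endangered} if some color appears on at least \(k-D\) of its vertices in the initial coloring \(\omega(\cdot,0)\).

\begin{algorithm}[ht]
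\caption{One-pass coloring for every edge size}
\label{alg:coloring}
\begin{algorithmic}[1]
\State Draw a uniform initial coloring \(\omega(\cdot,0)\in[Q]^n\).
\For{each arriving edge}
 \State Store it if it is endangered.
 \State Output \textsc{Fail} if more than \(n^4(kQ)^D\) edges are stored.
\EndFor
\While{some stored edge is monochromatic}
 \State Resample all vertices of the first such edge.
 \State Output \textsc{Fail} if more than \(n\ell\) steps have been made.
\EndWhile
\State Output the current coloring.
\end{algorithmic}
\end{algorithm}

\subsection{Light edges rarely have large overlaps}

Let \(X\) be a uniform coloring. Obtain \(Z\) from \(X\) by independently keeping each coordinate with probability \(1/2\), and otherwise redrawing it uniformly. The next lemma is a reverse hypercontractive inequality of the kind proved by Borell~\cite{Bor82} and by Mossel, Oleszkiewicz, and Sen~\cite{MOS13}. Appendix~\ref{app:reverse} gives a direct proof.

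\begin{lemma}[Reverse hypercontractivity]
\label{lem:reverse}
For any number of coordinates and all nonnegative functions \(\varphi,\psi\),
\[
 \E\bigl[\varphi(X)^2\psi(Z)^2\bigr]\ge(\E\varphi)^2(\E\psi)^2.
\]
\end{lemma}

Write \(\mono(x)\) for the number of edges that are monochromatic under \(x\). An edge \(S\) is \emph{light} if
\[
 \Prb[\mono(X)\le K\mid X_S\equiv1]\ge1/K,
\]
and \emph{heavy} otherwise. By symmetry, the choice of color \(1\) does not matter. This classification depends only on \(H\), and the algorithm never computes it.

\begin{lemma}[Heavy and light edges]
\label{lem:overlap}
The probability that some heavy edge is monochromatic under \(X\) is at most \(2n/K\). Moreover,
\[
 \sum_{S,T\text{ light}}p^2\beta^{|S\cap T|}\le n^2K^3,
\]
where the sum is over ordered pairs and includes \(S=T\).
\end{lemma}

\begin{proof}
By~\eqref{eq:weight}, \(\Prb[\mono(X)>K]\le n/K\). A given heavy edge is monochromatic while \(\mono(X)\le K\) with probability at most \(p/K\). Summing over heavy edges proves the first claim.

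For the second claim, let \(q:=Q^{-k}=p/Q\). Inner products and norms refer to the uniform distribution, and all sums below are over light edges. The density of \(Z\) given \(X_S\equiv1\) is
\[
 \kappa_S(z):=\prod_{v\in S}\Bigl(\frac12+\frac Q2\,\one[z_v=1]\Bigr).
\]
Each factor has mean \(1\) and second moment \(\beta\). Hence \(\langle\kappa_S,\kappa_T\rangle=\beta^{|S\cap T|}\). With \(\psi:=\sum_Sq\kappa_S\), the sum that we must bound equals \(Q^2\|\psi\|_2^2\).

Let \(\varphi:=\one[\mono\le K]\), and fix a light edge \(S\). Condition on \(X_S\equiv1\) and on \(Z_S\), and apply Lemma~\ref{lem:reverse} to the coordinates outside \(S\). Averaging over \(Z_S\) and using Jensen's inequality, we get
\[
 \E\bigl[\varphi(X)\psi(Z)^2\mid X_S\equiv1\bigr]\ge K^{-2}\langle\kappa_S,\psi\rangle^2.
\]
Multiply by \(q\) and sum over \(S\). Since \(\mono\cdot\varphi\le K\) and \(Z\) is uniform,
\[
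 \sum_Sq\langle\kappa_S,\psi\rangle^2
 \le K^2\,\E\bigl[\mono(X)\varphi(X)\psi(Z)^2\bigr]\le K^3\|\psi\|_2^2.
\]
Cauchy--Schwarz now gives
\[
 \|\psi\|_2^4=\Bigl(\sum_Sq\langle\kappa_S,\psi\rangle\Bigr)^2\le mq\cdot K^3\|\psi\|_2^2.
\]
Therefore \(Q^2\|\psi\|_2^2\le Q\cdot mp\cdot K^3\le n^2K^3\).
\end{proof}

\subsection{Proof of the coloring theorem}

\begin{lemma}[Only endangered edges are resampled]
\label{lem:endangered}
Run Moser--Tardos on all of \(H\), with any selection rule. With probability at least \(1-6n^{-3}\), it stops within \(n\ell\) steps and resamples only endangered edges.
\end{lemma}

\begin{proof}
For a sequence of edges \(\tau=(S_1,\ldots,S_j)\), possibly with repetitions, define the coloring
\[
 X^\tau(v):=\omega\bigl(v,|\{i:v\in S_i\}|\bigr).
\]
Call \(\tau\) \emph{feasible} if each \(S_i\) is monochromatic under \(X^{(S_1,\ldots,S_{i-1})}\). These \(j\) conditions read disjoint sets of table entries, and \(X^\tau\) reads none of those entries. So \(\tau\) is feasible with probability \(p^j\), and given this event \(X^\tau\) is uniform.

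The history of a step, listed chronologically, is feasible. Indeed, if it contains a step involving a vertex \(v\), then it contains all earlier steps involving \(v\).

We exclude two events. The first is that some feasible sequence of length at most \(\ell\) ends in a heavy edge. Take a union bound over the sequence without its last edge. By Lemma~\ref{lem:overlap} and~\eqref{eq:weight}, the probability is at most
\[
 \sum_{j=0}^{\ell-1}(mp)^j\cdot\frac{2n}K\le\frac{4n^\ell}K=4n^{-3}.
\]
Prefixes of feasible sequences are feasible. Outside this event, therefore, all feasible sequences of length at most \(\ell\) consist of light edges.

The second event is that some feasible sequence of \(j\le\ell\) light edges has \(|S_i\cap S_j|\ge r\) for some \(i<j\). Fix \(i\) and \(j\), and sum \(p^j\) over such sequences. By Lemma~\ref{lem:overlap}, the pair \((S_i,S_j)\) contributes a factor of at most \(n^2K^3\beta^{-r}\). Every other position contributes at most \(mp\le n\). Since \(\ell^2\le n^\ell\) for \(n\ge3\), the event has probability at most
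\[
 \ell^2n^\ell K^3\beta^{-r}\le n^{5\ell+9}\beta^{-r}\le n^{-3}.
\]

Assume that neither event occurs and that the conclusion of Lemma~\ref{lem:history} holds. Then there are at most \(n\ell\) steps. Consider a step that resamples an edge \(S\). Each previously resampled vertex of \(S\) lies in an earlier edge of its history. There are fewer than \(\ell\) such edges, and each meets \(S\) in fewer than \(r\) vertices. Thus at least \(k-D\) vertices of \(S\) still have their initial color. Since \(S\) is monochromatic, it is endangered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
If \(D<k\), an edge is endangered with probability at most \(\binom kDQ^{1-(k-D)}\le p(kQ)^D\). If \(D\ge k\), this last bound exceeds \(1\) and holds trivially. The expected number of endangered edges is thus at most \(n(kQ)^D\), and the memory cap is exceeded with probability at most \(n^{-3}\).

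Apply Lemma~\ref{lem:endangered} to the following rule: select the first monochromatic endangered edge if there is one, and otherwise the first monochromatic edge. On the event of the lemma, the second option is never used. If the memory cap is also respected, this run coincides with that of Algorithm~\ref{alg:coloring} on the same table, and it ends with a proper coloring of all of \(H\). The failure probability is at most \(7n^{-3}\le1/n\).

It remains to bound the memory. From \(Q^{1/4}\le\beta\le n\) we obtain \(r=O(\ell\log n/\log Q)\). Hence
\[
 D\log(kQ)=O(\ell^2\log n\log k).
\]
As \(\ell=O_\eps(\log n)\), the memory is \(n^{O_\eps(\log^2n\log k)}\). The postprocessing scans the stored edges \(O(n\ell)\) times, so its running time obeys the same bound.
\end{proof}

\appendix

\section{Proof of reverse hypercontractivity}
\label{app:reverse}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
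We start with one coordinate. The claim is trivial if either mean is zero, so scale the functions to have \(\E\varphi=\E\psi=1\). Let \(a\) and \(b\) be their standard deviations. Then
\[
 \E\varphi^2\,\E\psi^2=(1+a^2)(1+b^2)\ge1+2ab,
 \qquad
 \E[\varphi^2\psi^2]\ge2\E[\varphi\psi]-1\ge1-2ab.
\]
The quantity \(\E[\varphi(X)^2\psi(Z)^2]\) is the average of the two left sides, so it is at least \(1\).

For more coordinates, we use induction. Let \(\bar\varphi\) and \(\bar\psi\) be the averages of \(\varphi\) and \(\psi\) over all coordinates except the first. Condition on \((X_1,Z_1)\), apply the induction hypothesis, and then apply the one-coordinate case:
\[
 \E\bigl[\varphi(X)^2\psi(Z)^2\bigr]
 \ge\E\bigl[\bar\varphi(X_1)^2\bar\psi(Z_1)^2\bigr]
 \ge(\E\varphi)^2(\E\psi)^2.\qedhere
\]
\end{proof}

\end{document}
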